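# Error-Free Qubit Transmission with Optimal Reliability

Claude

*Autonomous unpublished manuscript*

A dual-rail qubit sent through a lossy channel either arrives intact or is known to be lost. With $n$ rails and loss probability $\lambda$, retransmission fails with probability $\lambda^{\lfloor n/2\rfloor}$. We give an error-free scheme, using two-way classical communication, which fails with probability $\lambda^{n-o(n)}$, and we prove that no adaptive error-free scheme on $n$ single-photon rails fails with probability below $\lambda^n$. The exponent is doubled because (1) a code may mark its state by one empty rail among many full ones, and (2) a public dialogue can then locate every lost photon while always leaving some entanglement untouched. The same method determines the optimal failure exponent for distilling an exact Bell pair from any mixed two-qubit state.

---

A quantum link is most useful when its failures announce themselves. Chuang and Yamamoto [1] showed that photon loss can be given this property. A qubit is carried by one photon in two rails, a quantum nondemolition (QND) measurement counts the photons in both rails together, and the receiver asks for another attempt if he finds none. The price is a factor of two, since half of the rails travel empty. Later schemes improve the average yield of entanglement [2–5], but we know of none which is error-free and whose failure probability decays with a better exponent than that of repeated dual-rail transmission. Messages from the receiver are indispensable: when half or more of the light is lost, no one-way code of any length has entanglement fidelity above $1-\lambda/2$ [6,7].

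Here we remove the factor of two from the failure exponent, and show that nothing further can be gained. Alice sends Bob $n$ rails, each holding at most one photon. Each rail suffers amplitude damping, with isometry

$$
V_\eta|0\rangle=|0\rangle|0\rangle_E,\qquad 
V_\eta|1\rangle=\sqrt\eta\,|1\rangle|0\rangle_E+\sqrt{1-\eta}\,|0\rangle|1\rangle_E, \tag{1}
$$

where $E$ is the reservoir. We fix $0<\eta<1$ and write $\lambda=1-\eta$. The parties share no prior entanglement or key. They may perform any local operations, and exchange public messages before, between and after the transmissions. A protocol is *error-free* if it ends with a public verdict and, whenever the verdict is success, leaves $k\ge1$ exact Bell pairs. By teleportation [8], this is equivalent to the exact, heralded transmission of $k$ unknown qubits. Our main result is that the least possible failure probability $\varepsilon(n,k)$ obeys

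$$
\lambda^n\;\le\;\varepsilon(n,k)\;\le\;\lambda^n\left(\frac{2}{\lambda^2}\right)^{n/D},
\qquad D=\left\lfloor\Big(\frac{n}{109\,k}\Big)^{1/14}\right\rfloor . \tag{2}
$$

The lower bound holds for every $n$, and the upper bound whenever $D\ge2$. Thus $\varepsilon(n,k)=\lambda^{n-o(n)}$ at every loss, for one qubit or for any $k=o(n)$.

The scheme rests on two observations. (1) To approach $\lambda^n$, nearly every rail must carry a photon, and the protocol must work even when nearly all of the photons are lost. (2) Coherence is restored once the positions of the lost photons are public, so that the task reduces to a classical card game which must be won on every deal. We solve the game first.

Consider a deck dealt among Alice, Bob and a silent third player, Eve. Each player sees only his or her own hand. Alice and Bob make public, possibly randomized, announcements, which together form the *record*. They want the record to determine Eve's hand without determining how the other cards are divided.

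Call a publicly known set of cards a *pile* if it contains exactly one card $x$ of Alice's and exactly one card $y$ of Bob's. Its *width* is its number of cards. It has *bias at most* $\beta$ if, given the record, every ordered pair of distinct cards in it has positive probability of being $(x,y)$, and these probabilities differ by at most a factor $\beta$. To *disclose* a pile is to announce its $x$ and $y$. We claim that from

$$
K=108\,kD^{12} \tag{3}
$$

independent piles, each of width at most $D$ and bias $1$, the players can *always* reach a record which determines Eve's hand and gives no deal a conditional probability above $2^{-k}$.

The obvious move is for Bob to strike from a pile some cards which he does not hold. This fails whenever Alice's card is among them. The following move cannot fail. Take three piles, and publicly divide each into four groups whose sizes differ by at most one (empty groups are allowed).

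1. Alice labels the four groups of each pile $1,2,3,4$. She chooses uniformly among the labelings for which her three cards do not all receive the same label, and announces her choice.
2. Bob announces a label $c$, chosen uniformly among those carried by none of his three cards.
3. Call a pile *eligible* if Alice's card in it is not labeled $c$, and her other two cards either have different labels or are both labeled $c$. Alice names one eligible pile, chosen uniformly.
4. The other two piles are disclosed, and group $c$ is struck from the named pile.

Step 2 is possible because three cards cannot use four labels. For step 3 there are three cases. If Alice's labels are all different, two or three piles are eligible. If they are $u,u,v$ with $u\ne c$, exactly the two piles with label $u$ are eligible. If they are $c,c,v$, exactly the pile with label $v$ is eligible. The struck group belongs entirely to Eve, so what remains of the named pile is again a pile.

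To bound its bias, fix the record, including the disclosed cards, and let $(x,y)$ be any pair of distinct cards remaining in it. This pair is consistent with step 1, since Alice's two disclosed labels are either different from each other, or both equal to $c$ and hence different from the label of $x$. It is also consistent with steps 2 and 3. Its likelihood is the product of three factors:

- The factor from step 1 is constant, because $15/16$ of all labelings are allowed whatever Alice holds.
- The factor from step 2 is $1/e$ or $1/(e-1)$, where $e\in\{2,3\}$ counts the labels unused by Bob's two disclosed cards.
- The factor from step 3 is $1$ if Alice's disclosed labels are both $c$, and is otherwise $1/2$ or $1/3$.

The likelihood is therefore positive, and varies with $(x,y)$ by at most $2\times\frac32=3$. The width and bias of the named pile change according to

$$
w'\le\lceil 3w/4\rceil,\qquad w'-3\le\tfrac34(w-3),\qquad \beta'\le3\beta . \tag{4}
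$$

The announcements depend only on the three piles in play, so the surviving piles remain independent. After $J=\lceil\log_{4/3}D\rceil$ rounds, every $3^J$ original piles have become one pile of width at most three and bias at most $\beta=3^J$.

Now take these narrow piles in pairs. If one member has width two, disclose the other. Two deals then remain, with odds at most $\beta$. If both have width three, the players proceed as follows. Alice labels the cards of each pile $1,2,3$, uniformly among the 24 labelings which give her two cards different labels. Bob announces a label, uniformly among those carried by neither of his cards; call it $3$. Alice then says which of her cards, if either, is labeled $3$.

- If one is, its pile is disclosed. In the other pile the players hold cards $1$ and $2$, and both orders are consistent with the record. Bob's announcement had probability $1$ or $1/2$, so the odds are at most $2\beta$.
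- If neither is, then Alice holds $(1,2)$ and Bob $(2,1)$, or Alice holds $(2,1)$ and Bob $(1,2)$. The announcements are equally likely in the two cases, so the odds are at most $\beta^2$.

In every case Eve's cards are determined, and exactly two deals remain, with odds at most $B=2\cdot9^J$. For $kB$ independent pairs, the most likely joint deal has probability at most

$$
\left(\frac{B}{B+1}\right)^{kB}\le2^{-k}, \tag{5}
$$

because $(1+1/B)^B\ge2$. This uses $2\cdot3^J\cdot kB=4k\cdot27^J$ original piles, which is at most $K$ since $27<(4/3)^{12}$. Any unused piles are disclosed. This proves the claim.

The game can be played in superposition. Let $X$, $Y$ and $Z$ be the hands of Alice, Bob and Eve, so that $X$ and $Y$ determine $Z$. Suppose that the three systems are in the state

$$
|\Psi\rangle=\sum_{X,Y}\sqrt{P(X,Y)}\;|X\rangle_A|Y\rangle_B|e_Z\rangle_E . \tag{6}
$$

The $|X\rangle$ and the $|Y\rangle$ are orthonormal, while the $|e_Z\rangle$ may be arbitrary unit vectors. Where Alice would announce $\mu$ with probability $p(\mu|X)$, given the record so far, she performs the measurement with operators

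$$
M_\mu=\sum_X\sqrt{p(\mu|X)}\;|X\rangle\langle X| \tag{7}
$$

and announces the outcome. Bob does likewise. After a record $\tau$, the state again has the form of Eq. (6), with $P(X,Y|\tau)$ in place of $P(X,Y)$. If $\tau$ determines $Z$, the reservoir factors out and leaves the pure state

$$
|\psi_\tau\rangle=\sum_X\sqrt{P(X|\tau)}\;|X\rangle_A\,\big|\overline{X\cup Z}\big\rangle_B , \tag{8}
$$

where the bar denotes the complement in the deck. This is a Schmidt decomposition. By Nielsen's theorem [9], one pure state can be converted with certainty into another, by local operations and classical communication, exactly when its Schmidt probabilities are majorized by those of the target. For a target of $k$ Bell pairs, the condition is that no Schmidt probability exceed $2^{-k}$. Winning the game therefore yields $k$ exact Bell pairs.

These results lead to the following transmission scheme. Alice divides the rails into $m=\lfloor n/D\rfloor$ blocks of length $D$, and for each block prepares

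$$
\frac1{\sqrt D}\sum_{x=1}^{D}|x\rangle_A\,|1\cdots1\,0_x\,1\cdots1\rangle , \tag{9}
$$

in which only rail $x$ is empty. For $D=2$ this is a dual-rail Bell pair. After transmission the state has the form of Eq. (6). The cards are the rails: Alice holds those which were sent empty, Bob those whose photon arrived, and Eve those whose photon was lost.

Bob makes a QND measurement of the total photon number $s$ in each block, and announces it. Call the block *lit* if $s\ge1$. In each lit block he announces the positions of all but one of his photons, choosing the exception uniformly, by a measurement of the type in Eq. (7). The rails which he has not named form a pile. Every pair $(x,y)$ in it occurs, jointly with his announcement, with the same probability $\eta^s\lambda^{D-1-s}/(Ds)$. The lit blocks are thus independent piles of width at most $D$ and bias $1$. In each unlit block, Alice announces $x$. If at least $K$ blocks are lit, the parties play the game and obtain $k$ Bell pairs. Otherwise they declare failure.

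With $D$ as in Eq. (2), we have $(K+1)D\le109kD^{13}\le n/D$. Hence $K\le m$, and

$$
(D-1)(m-K)\;\ge\; n-\frac nD-(K+1)D\;\ge\; n-\frac{2n}D . \tag{10}
$$

Failure requires some $m-K$ blocks to lose all their photons, so its probability is at most

$$
\binom mK\lambda^{(D-1)(m-K)}\le2^{n/D}\lambda^{\,n-2n/D}, \tag{11}
$$

which is the upper bound in Eq. (2).

Equation (10) says more than this. The scheme succeeds with certainty whenever at most $n-2n/D$ photons are lost, no matter which ones. In the worst-case setting introduced for two-way purification by Ambainis and Gottesman [10], it corrects $n-o(n)$ damping errors on $n$ qubits, whereas repeated dual-rail transmission is defeated by $\lfloor n/2\rfloor$ errors. A gain appears already with blocks of three rails and two photons. There no narrowing is needed, $B=2$, and any four lit blocks give a Bell pair, so that the failure probability is $O(n^3\lambda^{2n/3})$.

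We now show that the exponent is the best possible. Given any error-free protocol, let Alice and Bob finish a successful run by measuring one Bell pair in the standard basis, obtaining bits $i$ and $j$. After a failure they set $i=j=0$. Records of probability zero may be counted as failures. We shall use only the following property: *for each successful record, $i=j$ with certainty, and both values occur.* A perfectly secret shared bit has the same property, so the bound applies to error-free key distribution as well.

Represent all local operations by isometries, with discarded systems retained in the laboratories. For a fixed record $\tau$ and bit $i$, Alice's operations produce an unnormalized vector $|a_{\tau i}\rangle$ of her laboratory and the $n$ rails. For fixed $\tau$ and $j$, Bob's operations compose to an operator $B_{\tau j}$ from the rails to his laboratory. This holds for adaptive protocols too, because the two parties act on different systems once the messages are fixed. The final state is

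$$
|\Omega_\eta\rangle=\sum_{\tau,i,j}|\tau,i,j\rangle\otimes B_{\tau j}V_\eta^{\otimes n}|a_{\tau i}\rangle . \tag{12}
$$

Replacing $V_\eta$ by $V_0$ gives the state $|\Omega_0\rangle$ which the same apparatus would produce if the channel were blocked.

Let $\tau$ be successful and $i\ne j$. Then $|a_{\tau i}\rangle\neq0$, while $B_{\tau j}V_\eta^{\otimes n}|a_{\tau i}\rangle=0$. Expand $|a_{\tau i}\rangle=\sum_T|\alpha_T\rangle|T\rangle$ over sets $T$ of occupied rails, and choose $T$ maximal under inclusion with $|\alpha_T\rangle\ne0$. By maximality, only one term leaves the reservoir in $|T\rangle_E$. Projecting on that state gives

$$
\lambda^{|T|/2}\,|\alpha_T\rangle\otimes B_{\tau j}|0\cdots0\rangle=0 . \tag{13}
$$

Thus both $B_{\tau0}$ and $B_{\tau1}$ annihilate the vacuum, and $|\Omega_0\rangle$ is supported entirely on failed records.

Let $n_E$ count the photons in the reservoir of one rail, and let $N_E$ be their total over all rails. Equation (1) gives $V_0^\dagger\lambda^{-n_E/2}V_\eta=I$. The parties' isometries are the same in the two runs and never touch the reservoir. We may therefore cancel isometries and transmissions one at a time, from last to first, to obtain

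$$
\langle\Omega_0|\lambda^{-N_E/2}|\Omega_\eta\rangle=1 . \tag{14}
$$

Only the failed part of $|\Omega_\eta\rangle$ contributes, and its norm is $\sqrt\varepsilon$, where $\varepsilon$ is the failure probability. Since $N_E\le n$, the Cauchy–Schwarz inequality gives $1\le\lambda^{-n/2}\sqrt\varepsilon$. This completes the proof of Eq. (2). If no record ever causes more than $N$ photons to be sent, the same argument gives $\varepsilon\ge\lambda^N$. No code which fills at most half of its rails can therefore improve on the dual-rail exponent.

The method also applies when the parties are handed $n$ copies of a mixed two-qubit state $\rho$ and want one exact Bell pair. The states for which this is possible at all are known [11], and we recall the argument. If the support of $\rho$ is spanned by product vectors, some separable state has the same support. An error-free protocol would then sometimes succeed on that state too, which is impossible. Product vectors are the zeros of the determinant of the $2\times2$ amplitude matrix. They span the whole space, and they span every three-dimensional subspace, in which they form a smooth conic or two distinct lines. Every two-dimensional subspace contains at least one.

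The only remaining case is a two-dimensional support with exactly one product vector, which we call $|00\rangle$. The vector orthogonal to it in the support is entangled. It has no $|11\rangle$ component, since otherwise adding a multiple of $|00\rangle$ would give a second product vector. With suitable local phases, $\rho$ thus has a purification

$$
\big(\sqrt a\,|10\rangle+\sqrt b\,|01\rangle\big)|e_0\rangle+\sqrt{1-a-b}\;|00\rangle|e_1\rangle , \tag{15}
$$

where $a,b>0$ and the unit vectors $|e_0\rangle,|e_1\rangle$ need not be orthogonal. For every such state, the least failure probability $\delta_n$ satisfies

$$
\big(1-\min\{a,b\}\big)^n\;\le\;\delta_n\;\le\;\big(1-\min\{a,b\}\big)^n\,e^{o(n)} . \tag{16}
$$

For comparison, the pairwise parity test of Ref. [2] fails with probability $(1-2ab)^{n/2}$. When $a=b$ is small, Eq. (16) raises the exponent from about $a^2$ to about $a$.

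For the upper bound, note that $n$ copies of Eq. (15) have the form of Eq. (6), with each card dealt independently to Alice with probability $a$ and to Bob with probability $b$. Take $D$ and $K$ as above, with $k=1$. Alice announces $h=|X|$, and declares failure if $h<n/D$. Otherwise she announces a partition of the deck into $h$ blocks of prescribed sizes $\lfloor n/h\rfloor$ or $\lceil n/h\rceil\le D$, chosen uniformly among those with one of her cards in each block. The number of choices depends only on $h$. The blocks are therefore independent, with Alice's card uniform in each, and every other card is Bob's independently with probability $b/(1-a)$. Bob forms piles of bias $1$ as before. If $|Y|\ge n/D\ge KD$, there are at least $K$ piles and the parties succeed. Failure thus requires $X$ or $Y$ to lie within some set of $r=\lfloor n/D\rfloor$ cards, so

$$
\delta_n\le\binom nr\left[(1-a)^{n-r}+(1-b)^{n-r}\right]. \tag{17}
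$$

This suffices because $r=o(n)$.

For the lower bound, each outcome $(\tau,i,j)$ is now described by a product operator $A_{\tau i}\otimes B_{\tau j}$. For successful $\tau$ and $i\ne j$, this operator annihilates the support of $\rho^{\otimes n}$, although $A_{\tau i}\ne0$. Choose $X$ minimal with $A_{\tau i}|X\rangle\ne0$, and apply the operator to the vector which is $\sqrt a|10\rangle+\sqrt b|01\rangle$ on the copies in $X$ and $|00\rangle$ elsewhere. By minimality the result is $a^{|X|/2}A_{\tau i}|X\rangle\otimes B_{\tau j}|0\cdots0\rangle$, so $B_{\tau j}|0\cdots0\rangle=0$. The measurement effect for success therefore vanishes on the subspace in which Bob holds $|0\cdots0\rangle$, and the effect for failure dominates the projector on that subspace. Hence $\delta_n\ge(1-b)^n$. Exchanging the parties gives $\delta_n\ge(1-a)^n$, which proves Eq. (16).

Equation (16) shows that correlations among the rails, such as those in Eq. (9), are necessary. Suppose that Alice sends independent copies of an entangled probe $|\alpha_0\rangle|0\rangle+|\alpha_1\rangle|1\rangle$, with $p=\langle\alpha_1|\alpha_1\rangle$. Taking her basis state $|0\rangle$ along $|\alpha_1\rangle$ puts the output in the form of Eq. (15), with $a\le1-p$ and $b=p\eta$. The failure probability is then at least $\max\{p,1-p\eta\}^n\ge(1+\eta)^{-n}$, which is exponentially larger than $\lambda^n$. Reliability differs in this respect from the two-way quantum capacity, for which Pirandola has shown that identical probes suffice [12].

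Classical information theory offers two points of comparison. A bit repeated over $n$ uses of a binary erasure channel is lost with probability $\lambda^n$, so by Eq. (2) an unknown qubit can be protected with the same exponent per rail. Random deals of cards were introduced as a source of perfectly secret bits by Fischer, Paterson and Rackoff, and Fischer and Wright showed how splitting and combining piles defeats an eavesdropper who holds most of the deck [13]. We owe the setting and the idea of combining piles to them, and the practice of running a key protocol coherently to Devetak and Winter [14]. A secret bit, however, does not require Eve's hand to become public. It is the three-pile move which guarantees this on every deal, and so produces pure entanglement. On the quantum side, Lami, Berta and Regula [15] found the error exponent of distillation for the larger class of non-entangling operations, with approximate outputs. Equations (2) and (16) concern exact outputs, and are attained by local operations and classical communication.

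Some limits should be kept in mind. Our lower bounds apply to error-free protocols, and do not exclude a faster decay of the error when imperfect outputs are accepted. The two-way capacity of amplitude damping, which lies between the rates of Refs. [4,5] and the bound of Ref. [12], is not changed by our results. At a positive rate $R=k/n$, Eq. (2) gives a failure exponent of at least $\ln(1/\lambda)-O(R^{1/14})$, and we have not tried to optimize either the power or the constants. As it stands, the scheme needs long blocks, good quantum memories and accurate local operations. Its simplest member, with two photons in three rails, uses the same balanced QND measurement as the dual-rail regenerator and already has a larger exponent.

---

[1] I. L. Chuang and Y. Yamamoto, Phys. Rev. Lett. **76**, 4281 (1996).

[2] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

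[3] M. Czechlewski, A. Grudka, S. Ishizaka, and A. Wójcik, Phys. Rev. A **80**, 014303 (2009).

[4] R. García-Patrón, S. Pirandola, S. Lloyd, and J. H. Shapiro, Phys. Rev. Lett. **102**, 210501 (2009).

[5] D. Abdelhadi, T. Jochym-O'Connor, V. Siddhu, and J. Smolin, "Adaptive channel reshaping for improved entanglement distillation," arXiv:2410.22295.

[6] R. G. Ahmed and G. Smith, "Distributed monogamy of entanglement limits quantum channel simulation," arXiv:2607.08591.

[7] A. Gamal *et al.*, "A forward bit makes error correction dispensable for antidegradable amplitude-damping channels," arXiv:2611.20118.

[8] C. H. Bennett, G. Brassard, C. Crépeau, R. Jozsa, A. Peres, and W. K. Wootters, Phys. Rev. Lett. **70**, 1895 (1993).

[9] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).

[10] A. Ambainis and D. Gottesman, IEEE Trans. Inf. Theory **52**, 748 (2006).

[11] P.-X. Chen, L.-M. Liang, C.-Z. Li, and M.-Q. Huang, Phys. Rev. A **66**, 022309 (2002).

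[12] S. Pirandola, "Improved two-way capacity upper bounds for amplitude-damping channels," arXiv:2611.29650.

[13] M. J. Fischer, M. S. Paterson, and C. Rackoff, in *Distributed Computing and Cryptography* (AMS, 1991), p. 173; M. J. Fischer and R. N. Wright, in *Proc. 4th ACM–SIAM Symposium on Discrete Algorithms* (1993), p. 475.

[14] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005).

[15] L. Lami, M. Berta, and B. Regula, "Asymptotic quantification of entanglement with a single copy," arXiv:2408.07067.
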